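\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\def\a{\alpha}
\def\b{\beta}
\def\G{\Gamma}
\def\l{\lambda}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\1#1{\overline{#1}}
\def\2#1{\widetilde{#1}}
\def\3#1{\widehat{#1}}
\def\6#1{{\mathcal{#1}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of CR maps]{Classification of CR maps between Shilov boundaries of bounded symmetric domains of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bounded symmetric domain, Shilov boundary, CR map, linear fractional map, colligation}
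\subjclass[2020]{32V40, 32H35, 32M15, 47A48}

\begin{abstract}
We classify the smooth CR maps between the Shilov boundaries of the type I domains $D_{p,q}$ and $D_{p',q'}$, $p-q\ge2$, in a range where $p'-q'$ may be of the order of $p$. Every such map is linear fractional and is given by an essentially unique isometric matrix. In particular, the factor $2$ in the Kim--Zaitsev bound $p'-q'<2(p-q)$ can be replaced by any constant, with a complete list of maps, once the source rank is large enough. No immersion assumption is made and the target rank is arbitrary. The result is global: for maps defined on open pieces it fails however large the rank is.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Poincar\'e and Alexander \cite{A74}, a nonconstant holomorphic map between open pieces of the unit sphere in $\C^{n+1}$, $n\ge1$, comes from an automorphism of the ball. Webster \cite{W79}, Faran \cite{Fa86} and Huang \cite{H99} showed that maps into the sphere in $\C^{n'+1}$ remain linear up to automorphisms as long as $n'<2n$. For larger $n'$, smooth maps are rational by Forstneri\v c \cite{F89}, and the problem becomes one of classification. The first steps are due to Faran \cite{Fa82}, Huang--Ji \cite{HJ01} and Huang--Ji--Yin \cite{HJY14}; see Wang--Yue--Zhou \cite{WYZ26} for the related gap conjecture. The lists quickly become complicated as $n'/n$ grows.

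For bounded symmetric domains, Tsai's theorem \cite{T93} and its extensions by Kim--Zaitsev \cite{KZ15} and Kim--Mok--Seo \cite{KMS23} show that higher rank is itself a source of rigidity of proper maps. The study of {\em CR maps between Shilov boundaries} $S_{p,q}$ and $S_{p',q'}$ of type I domains of higher rank was begun by Kim and Zaitsev \cite{KZ13}. They proved that for $1<q<p$ every local CR embedding is standard if
\begin{equation}\label{KZ}
p'-q'<2(p-q).
\end{equation}
Gao \cite{G25} treated $q=1$, and Kim \cite{K23} proved rationality results for proper maps preserving the Shilov boundaries. Recently Gao \cite{G26a,G26b} showed that if $p'-q'<(k+1)(p-q)$, then the target rank can be reduced to at most $kq$ by removing a constant block. These results do not determine the maps beyond \eqref{KZ}. Moreover, their ranges for $p'-q'$ depend on the source only through $p-q$, exactly as for spheres.

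In this paper we show that, for maps defined on the {\em whole} Shilov boundary, large rank makes a complete classification possible for any ratio of $p'-q'$ to $p-q$. We write $\3z=\diag(z,\ldots,z)$ for the block diagonal matrix made of $k$ copies of $z\in\C^{p\times q}$. We prove:

\begin{theorem}\label{main}
Let $f\colon S_{p,q}\to S_{p',q'}$ be a smooth CR map. Assume that $p-q\ge2$ and
\begin{equation}\label{main-ineq}
p'-q'+3\left\lfloor\frac{p'-q'}{p-q}\right\rfloor\le p+1.
\end{equation}
Then there exist an integer $0\le k\le (p'-q')/(p-q)$ and a linear isometry
$$U=\begin{pmatrix}A&B\\C&D\end{pmatrix}\colon\C^{kp}\oplus\C^{q'}\to\C^{kq}\oplus\C^{p'}$$
such that $\det(I-A\3z)$ has no zeros on $\1{D_{p,q}}$ and
\begin{equation}\label{lft}
f(z)=D+C\3z\,(I-A\3z)^{-1}B.
\end{equation}
Here $k$ can be taken to be the least size of any representation \eqref{lft}, and then $U$ is unique up to the natural action of the unitary group $U(k)$. Conversely, every such $U$ defines a smooth CR map from $S_{p,q}$ to $S_{p',q'}$.
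\end{theorem}

Inequality \eqref{main-ineq} holds whenever $p'-q'\le 2p/5$. It also holds in the entire range $p'-q'<(k+1)(p-q)$ as soon as $q\ge k(p-q+3)$. Thus {\em for every value of $p'-q'$, the CR maps are classified for all but finitely many sources with $p-q\ge2$}.

There is no such statement for local maps, because every rational map of the sphere in $\C^{p-q+1}$ induces a local map of $S_{p,q}$ with the same target, whatever $q$ is (Example~\ref{ex-local}). For global maps, rank one enters at $p'-q'=p-1$, through the projection of $z$ to its first column. This explains the order of magnitude in \eqref{main-ineq}, see Example~\ref{ex-global}. We do not determine the exact bound, and the case $p-q=1$ is not covered.

In place of moving frames we use the shortest expression of the differential in the form
\begin{equation}\label{df}
df_z(X)=\sum_{j=1}^k\b_j(z)\,X\,\a_j(z),\qquad \a_j(z)\in\C^{q\times q'},\quad \b_j(z)\in\C^{p'\times p}.
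\end{equation}
We call the generic value of $k$ the {\em multiplicity} of $f$, and the span $K_z$ of the $\a_j(z)$ its {\em coefficient space}. Theorem~\ref{main} is deduced from a local and a global result, neither of which restricts the target.

\begin{theorem}\label{local}
Let $p-q\ge2$ and let $f$ be a holomorphic map of multiplicity $k$, defined on a connected neighborhood of a point of $S_{p,q}$ and sending $S_{p,q}$ into $S_{p',q'}$. If, for generic $z$, all nonzero matrices in $K_z$ have rank greater than $k$, then $f$ has the form \eqref{lft} with this $k$ and an isometry $U$.
\end{theorem}

\begin{theorem}\label{global}
Let $p-q\ge2$ and let $f\colon S_{p,q}\to S_{p',q'}$ be a smooth CR map of multiplicity $k\ge1$. Then, for $x$ in a dense open subset of $S_{p,q}$, every nonzero matrix in $K_x$ has rank at least
$$p-(p'-q')-2(k-1).$$
\end{theorem}

For an embedding in the range \eqref{KZ} one has $k=1$ and $\rank\a_1=q$, so that the hypothesis of Theorem~\ref{local} becomes the assumption $q>1$ of \cite{KZ13}. Equality holds in Theorem~\ref{global} for the projections of $z$ to any number of its columns.

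Theorem~\ref{global} is the main new step. We consider the discs in the boundary of $D_{p,q}$ along which the gradient of a component of $f$ is constant. If $K_x$ contains a matrix of small rank, an Euler class computation produces such a disc with a focal point on $S_{p,q}$, where the second derivatives of $f$ must blow up. This use of focal points together with topology is modelled on Ferus' argument for totally geodesic foliations \cite{Fe70}.

Maps of the form \eqref{lft} are the characteristic functions of colligations, which go back to Liv\v sic and Potapov. In several variables see Agler \cite{A90}, Ambrozie--Timotin \cite{AT03} and Ball--Bolotnikov \cite{BB04}, and for square matrices \cite{GKVW15} and Neretin \cite{N21}. The realization theorems of that theory assume an operator positivity condition. Here the realization is derived from the boundary condition alone.

\section{Preliminaries and linear fractional maps}\label{preli}

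We put $n:=p-q$, $n':=p'-q'$ and assume $n\ge2$ throughout. Smooth means $C^\infty$. The indices $i,j,l$ run over $\{1,\ldots,k\}$. The letters $a,b$ denote columns in $\C^p$, the letters $e,g$ denote rows of length $q$, and $v$ denotes a column in $\C^{q'}$. Thus $bg\in\C^{p\times q}$ has rank at most one. We write $\langle b,b'\rangle=b'^*b$, and $\3M=\diag(M,\ldots,M)$ ($k$ copies) for a matrix $M$ of any size. Matrices of size $k\times k$ act on block rows and block columns in the obvious way.

Recall that
$$D_{p,q}=\{z\in\C^{p\times q}: I-z^*z>0\},\qquad S_{p,q}=\{z\in\C^{p\times q}:z^*z=I\}.$$
For $x\in S_{p,q}$ let $P:=\ker x^*\subset\C^p$, so that $\dim P=n$. The complex tangent space at $x$ consists of the matrices $X$ with columns in $P$. The values $X^*X$ of the Levi form span all Hermitian matrices, so the generic submanifold $S_{p,q}$ is minimal. The map $z\mapsto(z,z^*)$ embeds it as a maximally totally real submanifold of the connected complex manifold
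$$\6S:=\{(z,w)\in\C^{p\times q}\times\C^{q\times p}: wz=I\}.$$
Hence a proper analytic subset of a domain in $\C^{p\times q}$ or in $\6S$ meets $S_{p,q}$ in a nowhere dense set. A property of points of $S_{p,q}$ is called {\em generic} if it holds on a dense open subset.

\begin{lemma}\label{extension}
A smooth CR map $f\colon S_{p,q}\to S_{p',q'}$ extends to a smooth map on $\1{D_{p,q}}$ which is holomorphic in $D_{p,q}$. This extension continues holomorphically across a generic point of $S_{p,q}$.
\end{lemma}

\begin{proof}
The first assertion is well known, cf.\ \cite{KaZ03}; we recall the argument. Convolution on $U(p)$ approximates $f$ uniformly by $U(p)$-finite CR maps, which are polynomials in $(z,z^*)$. As functions on $\6S$ these are constant on the affine fibers of $(z,w)\mapsto z$. They therefore descend to the set $\{\rank z=q\}$, whose complement has codimension $n+1$, and are entire. By the maximum principle $f$ extends continuously to $\1{D_{p,q}}$, holomorphically inside. Since $f$ is smooth along the circles $e^{it}z$ in $S_{p,q}$, its homogeneous term of degree $m$ is $O(m^{-N})$ on $\1{D_{p,q}}$ for every $N$. Cauchy estimates on $(1+1/m)D_{p,q}$ give the same decay for each derivative of these terms.

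By Meylan--Mir--Zaitsev \cite{MMZ03}, a smooth CR map from a connected minimal real-analytic CR submanifold into a real-algebraic CR submanifold containing no complex curves extends holomorphically to a neighborhood of a dense open subset. This applies because $S_{p',q'}$ lies in a Euclidean sphere. By boundary uniqueness in one variable the two extensions agree at the points $\zeta z$ with $z\in S_{p,q}$ and $|\zeta|<1$, $\zeta$ close to $1$. These points form a uniqueness set.
\end{proof}

The least number of terms in \eqref{df} is the rank of $df_z$ regarded as an element of $\C^{p'\times p}\otimes\C^{q\times q'}$. It equals the multiplicity $k$ outside a proper analytic set, and we only work there. Locally the $\a_j$ and the $\b_j$ can then be chosen holomorphic, and both families are linearly independent at each point. Let $\a$ be the block column of the $\a_j$ and $\b$ the block row of the $\b_j$, so that
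$$df(X)=\b\3X\a.$$
The pair $(\a,\b)$ is unique up to a {\em change of frame} $(\a,\b)\mapsto(m\a,\b m^{-1})$ with $m(z)\in GL(k,\C)$. For $c\in\C^k$ we write $\a_c=\sum c_j\a_j$ and $\b_c=\sum c_j\b_j$.

Now let $U$ be an isometry as in Theorem~\ref{main}, with no condition on the determinant. We call \eqref{lft} a {\em linear fractional map of size $k$}. It is holomorphic in $D_{p,q}$ because $\|A\|\le1$. Put
$$\a_U=(I-A\3z)^{-1}B,\qquad \b_U=C(I-\3zA)^{-1},\qquad \G_U=(I-A\3z)^{-1}A.$$
With $\theta:=d\3z$, these functions solve the system
\begin{equation}\label{flat}
df=\b\theta\a,\qquad d\a=\G\theta\a,\qquad d\b=\b\theta\G,\qquad d\G=\G\theta\G.
\end{equation}
In particular the multiplicity is at most the size. Since $U\binom{\3z\a_U}{I}=\binom{\a_U}{f}$, we have
\begin{equation}\label{agler}
I-f(x)^*f(z)=\a_U(x)^*(I-\3x^*\3z)\,\a_U(z).
\end{equation}
Hence $f$ sends $S_{p,q}$ into $S_{p',q'}$ wherever $I-A\3z$ is invertible. This proves the last assertion of Theorem~\ref{main}.

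\begin{example}
The diagonal map $z\mapsto\3z$ is linear fractional. So is the iterated Whitney map with block rows $z_2,\ z_2z_1,\ldots,\ z_2z_1^{k-1},\ z_1^k$, where $z_1$ is the upper square block of $z$ and $z_2$ is the rest. Both have size $k$ and $n'=kn$. Their target ranks are $kq$ and $q$.
\end{example}

\begin{example}\label{ex-local}
Split $z$ into four blocks with $z_{11}\in\C^{(n+1)\times1}$ and $z_{22}\in\C^{(q-1)\times(q-1)}$. Put
$$\xi=(I-z_{22})^{-1}z_{21},\qquad \ell(z)=z_{11}+z_{12}\xi.$$
Then $z\binom1\xi=\binom{\ell}{\xi}$, so $\ell$ maps a dense open subset of $S_{p,q}$ into the unit sphere of $\C^{n+1}$. Consider Faran's sphere map
$$\varphi(s_1,s')=(s_1^3,\ \sqrt3\,s_1s',\ s'\otimes s'\otimes s').$$
The target of $\varphi\circ\ell$ does not depend on $q$. If this map were linear fractional, then \eqref{agler} at $x=z=\diag(s,0)$ would give
$$1-|\varphi(s)|^2=(1-|s|^2)|\psi(s)|^2+|\chi(s)|^2$$
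with holomorphic vector functions $\psi,\chi$ on the ball, and $\chi=0$ by the maximum principle. This is impossible, since $|s_1s_2|^2$ has coefficient $-1$ in the polynomial $(1-|\varphi|^2)/(1-|s|^2)$. Thus Theorem~\ref{main} fails for local maps.
\end{example}

\begin{example}\label{ex-global}
The first column $s$ of $z$ maps all of $S_{p,q}$ to the unit sphere of $\C^p$. As above, $\varphi(s)$ is not linear fractional, so \eqref{main-ineq} cannot be dropped. The proof of Theorem~\ref{main} will show that the least size of $f$ equals its multiplicity. This conclusion already fails for $n'=2(p-1)$. Indeed, the Whitney map $(s',s_1s)$ has multiplicity one, whereas $|\psi|^2=1+|s_1|^2$ requires size at least two.
\end{example}

\section{Two lemmas}

The following standard fact will be used repeatedly.

\begin{lemma}\label{tangent}
Let $M(t)$ be a holomorphic matrix function with $\rank M(t)\le\rank M(0)$ for small $t$. If $gM(0)=0$ and $M(0)c=0$, then $gM'(0)c=0$. Equivalently, $gM'(0)$ lies in the row space of $M(0)$.
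\end{lemma}

\begin{proof}
The rank is constant near $0$, so $c$ extends to a holomorphic $c(t)$ with $M(t)c(t)=0$. Differentiate and multiply by $g$.
\end{proof}

\begin{lemma}\label{euler}
Let $\6V$, $\6Y\ne0$ and $\6W$ be complex vector spaces of finite dimension with $\dim\6V>\dim\6W$. Let $T\colon\6V\times\6Y\to\6W$ be bilinear and let $M\colon\P(\6V)\to{\rm End}(\6Y)$ be continuous. Then there are nonzero $b\in\6V$ and $y\in\6Y$ such that $T(b,y)=0$ and $y$ is an eigenvector of $M([b])$.
\end{lemma}

\begin{proof}
Let $m=\dim\6W$, $d=\dim\6Y$, and let $s,t$ be the two hyperplane classes of $\P(\6V)\times\P(\6Y)$. The map $T$ is a section of $\6O(1,1)^{\oplus m}$. The map $y\mapsto M([b])y \bmod\C y$ is a continuous section of the pullback of the tangent bundle of $\P(\6Y)$. The sum of these bundles has Euler class
$$(s+t)^m\cdot d\,t^{d-1}=d\,s^mt^{d-1}\ne0.$$
Hence the two sections have a common zero.
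\end{proof}

\section{Determination of $df$ and $d\a$ using the Levi form}

In this section and the next, $f$ is a holomorphic map of multiplicity $k\ge1$ near a point of $S_{p,q}$, sending $S_{p,q}$ into $S_{p',q'}$. Complexification gives
\begin{equation}\label{segre}
f(w^*)^*f(z)=I,\qquad (z,w)\in\6S,
\end{equation}
near the points $(x,x^*)$.

\subsection{Normalization of $\a$ and $\b$}
The comparison of Levi forms in the next proof is that of \cite[Lemma 4.1]{KZ13} and \cite[Lemma 2.3]{G26b}. The additional point is that it controls the full differential, and not only its complex tangential part.

\begin{proposition}\label{levi}
At a generic $x\in S_{p,q}$, after a constant change of frame,
\begin{gather}
f(x)^*\b_j=\a_j^*x^*,\label{normal}\\
\langle\b_jb,\b_ib'\rangle=\delta_{ij}\langle b,b'\rangle,\qquad b,b'\in P.\label{isom}
\end{gather}
In particular $kn\le n'$.
\end{proposition}

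\begin{proof}
Let $X=bg$ and $Y=b'g'$ with $b,b'\in P$. For all $s,t\in\C$ the point
$$(x+sX-st\,xY^*X,\ x^*+tY^*)$$
lies in $\6S$. The coefficients of $s$ and $st$ in \eqref{segre} give
$$f(x)^*df(X)=0,\qquad df(Y)^*df(X)=f(x)^*df(xY^*X).$$
Since $g,g'$ are arbitrary and the $\a_j$ are independent, this means
$$f(x)^*\b_jb=0,\qquad \sum_i\langle\b_jb,\b_ib'\rangle\,\a_i^*=\langle b,b'\rangle\,f(x)^*\b_jx.$$
Hence there is a positive semidefinite matrix $h$ such that
$$\langle\b_jb,\b_ib'\rangle=h_{ij}\langle b,b'\rangle,\qquad f(x)^*\b_j=\sum_ih_{ij}\a_i^*x^*.$$
In particular every $\b_c|_P$ is a multiple of an isometry, possibly zero.

We claim that $h$ is definite. For generic $x$, the map $c\mapsto\b_c(z)|_{\ker w}$ has constant rank for $(z,w)\in\6S$ near $(x,x^*)$. Suppose that $\b_c|_P=0$. Keep $z=x$ fixed and put $w(t)=x^*+tg^*b'^*$ with $0\ne b'\in P$. Then $(x,w(t))\in\6S$, and $\ker w(t)$ consists of the vectors $b-t\langle b,b'\rangle xg^*$ with $b\in P$. Extend $c$ to a holomorphic $c(t)$ such that $\b_{c(t)}$ vanishes on $\ker w(t)$. Differentiation at $t=0$ yields
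$$\b_{c'(0)}b=\langle b,b'\rangle\,\b_cxg^*,\qquad b\in P.$$
Thus $\b_{c'(0)}|_P$ has rank at most one, and so it vanishes because $n\ge2$. As $g$ is arbitrary, $\b_cx=0$. Therefore $\b_c=0$ and $c=0$, proving the claim.

A change of frame now makes $h=I$. The spaces $\b_jP$ are then mutually orthogonal and lie in $\ker f(x)^*$, which has dimension $n'$.
\end{proof}

\subsection{Determination of $d\a$}
Fix $x$ as in Proposition~\ref{levi}. For arbitrary $X=bg$ and $Y=b'g'$ we have
\begin{equation}\label{hess}
d^2f(X,Y)=\sum_j(d\b_j(Y)b)(g\a_j)+\sum_j(\b_jb)(g\,d\a_j(Y)).
\end{equation}
We regard this as an element of $\6B\otimes\6A$. Here $\6B$ is the space of bilinear functions of $(b,b')$ with values in $\C^{p'}$, and $\6A$ is the space of bilinear functions of $(g,g')$ with values in rows of length $q'$. Consider the subspaces
$$\6A_1=\Big\{\sum_j\nu_j(g')\,g\a_j\Big\}\subset\6A,\qquad
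\6B_1=\Big\{\sum_j\mu_j(b')\,\b_jb\Big\}\subset\6B,$$
where $\nu_j,\mu_j$ are arbitrary linear forms. These forms are determined by the corresponding element. Let $\6A_2$ and $\6B_2$ be obtained by exchanging primed and unprimed variables.

\begin{proposition}\label{dalpha}
Near $x$ we have $\6B_1\cap\6B_2=0$, and there are holomorphic $q\times p$ matrices $\G_{jl}$ and holomorphic $1$-forms $\omega_{jl}$ such that
\begin{equation}\label{da}
d\a_j(Y)=\sum_l\big(\G_{jl}Y+\omega_{jl}(Y)\big)\a_l.
\end{equation}
In block notation, $d\a=(\G\theta+\omega)\a$.
\end{proposition}

\begin{proof}
Suppose that $\sum\mu_j(b')\b_jb=\sum\mu'_j(b)\b_jb'$ at $x$. Taking linearly independent $b,b'\in P$ and using \eqref{isom}, we see that $\mu'_j|_P=0$. Taking $b\in P$ and $b'$ arbitrary, we then get $\mu_j=0$. Hence $\6B_1\cap\6B_2=0$ at $x$, and so near $x$.

Let $\pi$ be a projection of $\6B$ onto $\6B_1$ that annihilates $\6B_2$ and depends holomorphically on $z$. Denote the two sums in \eqref{hess} by $\sigma_1\in\6B\otimes\6A_1$ and $\tau_1\in\6B_1\otimes\6A$. By the symmetry of $d^2f$ we have $\sigma_1+\tau_1=\sigma_2+\tau_2$ with $\sigma_2\in\6B\otimes\6A_2$ and $\tau_2\in\6B_2\otimes\6A$. Therefore
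$$\tau_1=\pi\sigma_2-\pi\sigma_1\in\6B_1\otimes\6A_2+\6B_1\otimes\6A_1.$$
Comparing the coefficients of $\b_jb$ gives \eqref{da}.
\end{proof}

\section{Determination of $f$ when the coefficients have large rank}

We now prove Theorem~\ref{local}; the case $k=0$ is trivial. Choose $x$ as in Proposition~\ref{levi} and such that $\rank\a_c>k$ for all $c\ne0$. By \eqref{normal} the same holds for $\b_c$. Thus near $x$,
\begin{equation}\label{large}
\rank\a_c>k,\qquad\rank\b_c>k,\qquad c\ne0.
\end{equation}

\subsection{Determination of $d\b$}
Suppose that $\sum\nu_j(g')g\a_j=\sum\nu'_j(g)g'\a_j$. For fixed $g'$, the rows of $\sum\nu_j(g')\a_j$ lie in the span of the $k$ rows $g'\a_j$. Hence $\nu_j=0$ by \eqref{large}, and
\begin{equation}\label{A12}
\6A_1\cap\6A_2=0.
\end{equation}
In particular $\G$ and $\omega$ in \eqref{da} are unique. The proof of Proposition~\ref{dalpha}, with the roles of $\6A$ and $\6B$ exchanged, gives $d\b=\b(\theta\G'+\omega')$ for some $\G'$ and $\omega'$. Then
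$$d^2f(X,Y)=\b\3Y\G'\3X\a+\b\3X\G\3Y\a+\b\,(\omega+\omega')(Y)\,\3X\a.$$
The three terms lie in $\6B_2\otimes\6A_1$, $\6B_1\otimes\6A_2$ and $\6B_1\otimes\6A_1$. Together with $\6B_2\otimes\6A_2$ these spaces form a direct sum. Symmetry in $X,Y$ therefore forces $\G'=\G$ and $\omega'=-\omega$, that is,
\begin{equation}\label{db}
d\b=\b(\theta\G-\omega).
\end{equation}

\subsection{Determination of $\omega$ and $\G$}
Put
$$\Omega=d\omega-\omega\wedge\omega,\qquad E=d\G-\G\theta\G-\omega\G+\G\omega.$$
Since $\theta\wedge\omega=-\omega\wedge\theta$, exterior differentiation of \eqref{da} and \eqref{db} gives
\begin{equation}\label{curv}
(E\wedge\theta+\Omega)\a=0,\qquad\b(\theta\wedge E+\Omega)=0.
\end{equation}
Evaluate the first identity on $(bg,b'g)$. It shows that the rows of $\sum_l\Omega_{jl}(bg,b'g)\a_l$ lie in the span of the $g\a_l$. By \eqref{large}, $\Omega(bg,b'g)=0$. In the same way the second identity gives $\Omega(bg,bg')=0$. Hence $\Omega(bg,b'g')$ is skew in $(g,g')$ and skew in $(b,b')$. It is then symmetric under the simultaneous exchange, and since it is a $2$-form, $\Omega=0$.

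Consequently there is a change of frame, equal to the identity at $x$, after which $\omega=0$. Now \eqref{curv} gives, for every row $e$,
$$\sum_l\big(eE_{jl}(bg)b'\big)\,g'\a_l=\sum_l\big(eE_{jl}(b'g')b\big)\,g\a_l,$$
and \eqref{A12} implies $E=0$. Thus $f,\a,\b,\G$ satisfy \eqref{flat}. Denote their values at $x$ by the subscript $0$. Integration along the rays from $x$ yields
\begin{equation}\label{solution}
\a(z)=(I-\G_0\3X)^{-1}\a_0,\qquad f(z)=f_0+\b_0\3X\a(z),\qquad X=z-x.
\end{equation}

\subsection{Construction of the isometry}
For $v\in\C^{q'}$ and $\zeta\in\C^{kp}$ put
$$\xi=\a_0v+\G_0\zeta,\qquad\eta=\3x\xi+\zeta,\qquad\2v=f_0v+\b_0\zeta.$$
By \eqref{normal} we have $\b_0^*f_0=\3x\a_0$, whence
\begin{equation}\label{balance}
|\eta|^2+|v|^2-|\xi|^2-|\2v|^2=\zeta^*N\zeta,\qquad N:=I+\3x\G_0+\G_0^*\3x^*-\b_0^*\b_0.
\end{equation}
For $\zeta=\3X\a(z)v$, formula \eqref{solution} gives
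\begin{equation}\label{graph}
\xi=\a(z)v,\qquad\eta=\3z\a(z)v,\qquad\2v=f(z)v.
\end{equation}

\begin{lemma}\label{N}
$N=0$.
\end{lemma}

\begin{proof}
For the vectors \eqref{graph} with $z\in S_{p,q}$, the left-hand side of \eqref{balance} vanishes. Letting $z\to x$ we get $\a_0^*\3X^*N\3X\a_0=0$ for every real tangent vector $X$. Write $N_{jl}$ for the $p\times p$ blocks of $N$. After polarization and complexification,
$$\sum_{j,l}\a_j^*\,(X'N_{jl}Y+Y'N_{jl}X)\,\a_l=0$$
at $x$, whenever $X'x+x^*X=0$ and $Y'x+x^*Y=0$.

First take $X=bg$ with $b\in P$, and $X'=0$. The matrix $Y'$ is arbitrary, so independence of the $\a_j$ gives $N_{jl}P=0$. As $N$ is Hermitian, $N_{jl}=xM_{jl}x^*$ for some $q\times q$ matrices $M_{jl}$. Next take $X=xe^*g$, $X'=-e^*gx^*$, and define $Y,Y'$ likewise with $e',g'$. Then
$$\sum_{j,l}(\a_j^*e^*)(gM_{jl}e'^*)(g'\a_l)=-\sum_{j,l}(\a_j^*e'^*)(g'M_{jl}e^*)(g\a_l).$$
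For fixed $e,e'$, each row on the left lies in $\6A_2$ and each row on the right in $\6A_1$. Both sides vanish by \eqref{A12}, and hence $M_{jl}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
If $\eta=0$ and $v=0$, then $\xi=0$ by \eqref{balance} and Lemma~\ref{N}, and so $\zeta=0$. Therefore $(\zeta,v)\mapsto(\eta,v)$ is bijective, and $U(\eta,v):=(\xi,\2v)$ defines an isometry on $\C^{kp}\oplus\C^{q'}$. By \eqref{graph} its blocks satisfy $\a=A\3z\a+B$ and $f=C\3z\a+D$. Eliminating $\a$ gives \eqref{lft}.
\end{proof}

\section{Ranks of the coefficients of a global map}

In this section we prove Theorem~\ref{global}. We extend $f$ by Lemma~\ref{extension} and do not assume \eqref{large}.

\subsection{Choice of the point and of two vectors}
Let $M(z,v)$ be the $q\times k$ matrix with columns $\a_j(z)v$, and let $d$ be its maximal rank over all $(z,v)$. Choose $x\in S_{p,q}$ such that $f$ is holomorphic near $x$, Propositions~\ref{levi} and \ref{dalpha} apply, and
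\begin{enumerate}
\item[(i)] $\rank M(x,v)=d$ for generic $v$;
\item[(ii)] every $v$ extends to a holomorphic $v(z)$ such that $M(z,v(z))$ has constant rank near $x$.
\end{enumerate}
These conditions are generic. For (ii), consider the analytic sets $\{(z,[v]):\rank M(z,v)\le m\}$, $0\le m\le d$, and stratify each by its iterated singular loci. The projection to $z$ is proper. By the theorems of Sard and Remmert it is a submersion on all strata over the complement of a proper analytic set. There it has a local section through every point, and this gives (ii) by semicontinuity of the rank.

From now on $\a,\b,\G$ are evaluated at $x$ unless indicated otherwise. Let $\a_c\ne0$ have rank $r$ and kernel $V_0\subset\C^{q'}$. Choose $v\notin V_0$ with $\rank M(x,v)=d$. Choose also $v'\in V_0$ for which $\rank M(x,v')$ is maximal among vectors of $V_0$ (so $v'=0$ if $V_0=0$). Define
$$y(e):=(e\a_jv)_{j}\in\C^k,\qquad L:=\{y(e)\},\qquad L':=\{(e\a_jv')_j\},$$
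where $e$ runs over all rows. Thus $L$ and $L'$ are the row spaces of $M(x,v)$ and $M(x,v')$, written as columns. The form $y\mapsto\sum c_jy_j$ vanishes on $L'$ but not on $L$. Hence $\dim L'\le k-1$, and the orthogonal complement $\6Y$ of $L\cap L'$ in $L$ is nonzero.

Let $\6V\subset\C^p$ be the orthogonal complement of all the vectors $x\a_jv$ and $x\a_jv'$. Then
\begin{equation}\label{dimV}
\dim\6V\ge p-2k+1.
\end{equation}
With each $b\in\6V$ we associate
\begin{equation}\label{HJT}
g:=b^*x,\qquad H:=(g\G_{jl}b)_{jl},\qquad J:=\3g\a,\qquad T:=\b\3b.
\end{equation}
Thus $J\colon\C^{q'}\to\C^k$ has rows $g\a_j$, and $Ty=\sum y_j\b_jb$ for $y\in\C^k$. By the choice of $\6V$ and by \eqref{normal},
\begin{equation}\label{Jv}
Jv=Jv'=0,\qquad f(x)^*T=J^*.
\end{equation}

\begin{lemma}\label{invariance}
For $b\in\6V$ we have
$$\im J\subset L,\qquad JV_0\subset L\cap L',\qquad HL\subset L,\qquad H(L\cap L')\subset (L\cap L')+\im J.$$
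\end{lemma}

\begin{proof}
Note that $gM(x,v)=gM(x,v')=0$. The first two inclusions follow from Lemma~\ref{tangent} applied to $M(x,v+tv'')$ with $v''\in\C^{q'}$, and to $M(x,v'+tv'')$ with $v''\in V_0$.

Next extend $v$ as in (ii) and differentiate $M(z,v(z))$ in the direction $be$. By \eqref{da} and $Jv=0$, Lemma~\ref{tangent} gives
$$Hy(e)+J\,dv(be)\in L.$$
Hence $HL\subset L$. The same argument for $v'$ gives $HL'\subset L'+\im J$. Since $\im J\subset L$, the last inclusion follows.
\end{proof}

\subsection{A second order identity}
Consider the scalar function
$$u(z):=\langle f(z)v,f(x)v\rangle.$$
Fix $b\in\6V$ and $y\in L$. We can write $y=y(e)$ with $e^*$ in the span of the $\a_jv$, and we put $a:=xe^*$. Then $b^*a=0$, and $\langle\b_ja,f(x)v\rangle=\bar y_j$ by \eqref{normal}. From \eqref{hess}, \eqref{da} and $Jv=0$ we obtain, for all $b'$ and $e'$,
\begin{equation}\label{d2u}
d^2u_x(ag,b'g)=0,\qquad d^2u_x(ag,be')=y^*Hy(e').
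\end{equation}

\begin{lemma}\label{energy}
For $b\in\6V$ and $y\in L$,
\begin{equation}\label{energy-eq}
2\re(y^*Hy)+|b|^2|y|^2=|Ty|^2.
\end{equation}
\end{lemma}

\begin{proof}
The curve $z(s)=\exp\big(s(ba^*-ab^*)\big)x$, $s$ real, lies in $S_{p,q}$. Its derivatives at $s=0$ are
$$z'=be-ag,\qquad z''=-|b|^2ae-|a|^2bg.$$
Differentiating $|f(z(s))v|^2=|v|^2$ twice gives
$$\re\big(du_x(z'')+d^2u_x(z',z')\big)+|df_x(z')v|^2=0.$$
Here $du_x(z'')=-|b|^2|y|^2$ and $df_x(z')v=Ty$, while by \eqref{d2u},
$$d^2u_x(z',z')=d^2u_x(be,be)-2y^*Hy.$$
Replacing $e$ by $ie$ changes the sign of $d^2u_x(be,be)$ and leaves all other terms unchanged. Adding the two identities proves the lemma.
\end{proof}

\subsection{Absence of focal points}
The next lemma is the only place in this section where smoothness of $f$ away from $x$ is used.

\begin{lemma}\label{focal}
There are no nonzero $b\in\6V$ and $y\in L$, and no $\l\in\C$, such that
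\begin{equation}\label{eigen}
y^*Hy'=\l\,y^*y'\ \text{ for all }y'\in L,\qquad 2\re\l+|b|^2=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eigen} holds, so that $\l\ne0$. The gradient of $u$ is the $q\times p$ matrix
$$Q(z)=\sum_j\a_j(z)v\,v^*f(x)^*\b_j(z),\qquad du_z(b'e')=e'Q(z)b'.$$
Its rank is at most $d$. At $x$ it equals $\sum_j(\a_jv)(x\a_jv)^*$, which has rank $d$. Hence $Q$ has constant rank near $x$, and Lemma~\ref{tangent} shows that
\begin{equation}\label{null}
d^2u_z(b_1g_1,\cdot)=0\quad\text{ whenever }\quad g_1Q(z)=0,\ \ Q(z)b_1=0.
\end{equation}

We have $gQ(x)=0$ and $Q(x)b=0$. Extend $g$ and $b$ to holomorphic functions on the manifold of matrices of rank $d$ near $Q(x)$, with values in the left and right kernels. Composing them with $Q$ gives $g(z)$, $b(z)$ and a vector field $\Xi(z)=b(z)g(z)$. By \eqref{null}, $Q$ is constant along the integral curves of $\Xi$. Since $\Xi$ depends only on $Q$, these curves are straight lines. Thus
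$$Q(z+t\,\Xi(z))=Q(z)$$
for $z$ near $x$ and small $t$. Differentiation at $x$ in the direction $X=ag$ gives
\begin{equation}\label{transport}
d^2u_{x+tbg}\big(X+t(\dot bg+b\dot g),\cdot\big)=d^2u_x(X,\cdot),
\end{equation}
where the dot denotes the derivative along $X$.

To compute $\dot g$ and $\dot b$, differentiate $g(z)Q(z)=0$ and $Q(z)b(z)=0$. By \eqref{d2u} and \eqref{eigen}, for all $b'$ and $e'$,
$$\dot gQ(x)b'=-d^2u_x(ag,b'g)=0,\qquad e'Q(x)\dot b=-\l\,y^*y(e')=-\l\,e'Q(x)a.$$
So $\dot gQ(x)=0$ and $Q(x)(\dot b+\l a)=0$. Since $Q(x+tbg)=Q(x)$, we can apply \eqref{null} at $x+tbg$ to the last two terms of
$$\dot bg+b\dot g=-\l X+(\dot b+\l a)g+b\dot g.$$
Evaluating \eqref{transport} on $be$, we arrive at
\begin{equation}\label{pole}
(1-t\l)\,d^2u_{x+tbg}(ag,be)=\l|y|^2
\end{equation}
for small $t$.

Finally, $g=b^*x$ gives
\begin{equation}\label{disc}
(x+tbg)^*(x+tbg)=I+\big(2\re t+|b|^2|t|^2\big)g^*g.
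\end{equation}
Hence $x+tbg\in\1{D_{p,q}}$ for $t$ in the closed disc $2\re t+|b|^2|t|^2\le0$, whose boundary contains $0$. The second derivatives of $u$ are holomorphic in $D_{p,q}$ and continuous on its closure. Being uniform limits of their dilates, they are holomorphic in $t$ inside this disc and continuous up to its boundary. Therefore \eqref{pole} holds on the whole closed disc. By \eqref{eigen} the disc contains $t=1/\l$, where \eqref{pole} reads $0=\l|y|^2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $\6W\subset\C^{p'}$ be the orthogonal complement of $f(x)(V_0+\C v)$. Then
$$\dim\6W=p'-(q'-r+1)=n'+r-1.$$
For $b\in\6V$ we have $J(V_0+\C v)\subset L\cap L'$ by Lemma~\ref{invariance}. Hence \eqref{Jv} shows that $Ty\in\6W$ for all $y\in\6Y$. Note that $Ty$ is bilinear in $(b,y)$.

Suppose that $\dim\6V>\dim\6W$. Let $H^\dagger$ be the adjoint of $H|_L\colon L\to L$. The compression of $|b|^{-2}H^\dagger$ to $\6Y$ depends only on $[b]\in\P(\6V)$. By Lemma~\ref{euler} there are nonzero $b\in\6V$ and $y\in\6Y$ such that $Ty=0$ and the orthogonal projection of $H^\dagger y$ to $\6Y$ equals $\bar\l y$ for some $\l$.

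From $Ty=0$ and \eqref{Jv} we get $y\perp\im J$. Also $y\perp L\cap L'$, so $y\perp H(L\cap L')$ by Lemma~\ref{invariance}. This means that $H^\dagger y\in\6Y$, and so $H^\dagger y=\bar\l y$. Lemma~\ref{energy} now gives $2\re\l+|b|^2=0$, contradicting Lemma~\ref{focal}.

Thus $\dim\6V\le\dim\6W$. By \eqref{dimV} this gives $r\ge p-n'-2(k-1)$.
\end{proof}

\section{Classification of CR maps from $S_{p,q}$ to $S_{p',q'}$}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k$ be the multiplicity of $f$. If $k=0$, then $f$ is constant and $U=D=f$. Otherwise $k\le\lfloor n'/n\rfloor$ by Proposition~\ref{levi}. By Theorem~\ref{global} and \eqref{main-ineq}, at a generic point all nonzero matrices of the coefficient space have rank at least
$$p-n'-2k+2\ge k+1.$$
Theorem~\ref{local} gives \eqref{lft} near such a point, and hence on $D_{p,q}$. No smaller size is possible by \eqref{flat}.

{\em Uniqueness.} Let $U$ and $U'$ be two isometries of size $k$ representing $f$. Near a generic $x\in S_{p,q}$ we have $\a_{U'}=m\a_U$ and $\b_{U'}=\b_Um^{-1}$ for a holomorphic $m$. Both frames satisfy \eqref{da} with $\omega=0$. By \eqref{A12}, $m$ is constant and $\G_{U'}=m\G_Um^{-1}$. Differentiating \eqref{agler} in $z$ at $z=x$ shows that both frames satisfy \eqref{normal}, so $m$ is unitary. These identities between rational functions hold everywhere. At $z=0$ they read
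$$A'=mAm^{-1},\qquad B'=mB,\qquad C'=Cm^{-1},\qquad D'=D.$$

{\em Absence of poles.} Let $\Delta(z)=\det(I-A\3z)$. For $z$ with $\Delta(z)\ne0$ and arbitrary $b,g$, put $H=\3g\,\G_U(z)\3b$, $J=\3g\a_U(z)$ and $T=\b_U(z)\3b$. Then
\begin{equation}\label{line}
\begin{split}
f(z+tbg)&=f(z)+t\,T(I-tH)^{-1}J,\\
\Delta(z+tbg)&=\Delta(z)\det(I-tH).
\end{split}
\end{equation}
For generic $(z,b,g)$, both $J$ and $T$ have rank $k$. Indeed, let \eqref{large} hold at $z$, choose $g$ so that $\rank J$ is maximal, and suppose that $g\a_c=0$. Lemma~\ref{tangent}, applied to variations of $g$, shows that $\a_c$ vanishes on $\ker J$. Hence $\rank\a_c\le k$ and $c=0$. The argument for $T$ is the same. Consequently, on a generic line $z+tbg$ every zero of $\Delta$ is a pole of $f$.

Matrices of rank one span $\C^{p\times q}$, so every nonempty open piece of the hypersurface $\{\Delta=0\}$ is met by such generic lines. Therefore this hypersurface lies in the polar set of $f$. Suppose that it contains a point $z_0\in\1{D_{p,q}}$. Then some entry of $f$ is a quotient $F/G$ of coprime polynomials with $G(z_0)=0$. By Lemma~\ref{extension} this entry has a formal holomorphic Taylor series at $z_0$. So $G$ divides $F$ in the ring of formal power series at $z_0$, and by faithful flatness also in the algebraic local ring. This contradicts coprimality.

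The converse was proved in \S\ref{preli}.
\end{proof}

The classification also settles the existence question in this range.

\begin{corollary}
Assume $p-q\ge2$ and \eqref{main-ineq}. A nonconstant smooth CR map $S_{p,q}\to S_{p',q'}$ exists if and only if $p'-q'\ge p-q$ and $p'\ge p$.
\end{corollary}

\begin{proof}
Suppose that both inequalities hold. If $q'\ge q$, take $\diag(z,I)$, and if $q'<q$, take the first $q'$ columns of $z$. In either case add rows of zeros.

Conversely, let $f$ be nonconstant. Then $n'\ge kn\ge n$. At a generic $x\in S_{p,q}$ use the frame $(\a_U,\b_U)$ and define $g,H,T$ by \eqref{HJT} for all $b\in\C^p$. By Lemma~\ref{N}, identity \eqref{energy-eq} holds for all $b\in\C^p$ and $y\in\C^k$. If $p'<p$, Lemma~\ref{euler} gives nonzero $b,y$ with $Ty=0$ and $Hy=\l y$. Then $2\re\l+|b|^2=0$. By \eqref{disc} and \eqref{line}, the point $x+\l^{-1}bg$ lies in $S_{p,q}$ and is a zero of $\Delta$, contrary to Theorem~\ref{main}.
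\end{proof}

\begin{thebibliography}{GKVW15}

\bibitem[A90]{A90} J. Agler, {\em On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. {\bf 48} (1990), 47--66.

\bibitem[A74]{A74} H. Alexander, {\em Holomorphic mappings from the ball and polydisc}, Math. Ann. {\bf 209} (1974), 249--256.

\bibitem[AT03]{AT03} C.-G. Ambrozie, D. Timotin, {\em A von Neumann type inequality for certain domains in $\C^n$}, Proc. Amer. Math. Soc. {\bf 131} (2003), 859--869.

\bibitem[BB04]{BB04} J. A. Ball, V. Bolotnikov, {\em Realization and interpolation for Schur--Agler-class functions on domains with matrix polynomial defining function in $\C^n$}, J. Funct. Anal. {\bf 213} (2004), 45--87.

\bibitem[Fa82]{Fa82} J. J. Faran, {\em Maps from the two-ball to the three-ball}, Invent. Math. {\bf 68} (1982), 441--475.

\bibitem[Fa86]{Fa86} J. J. Faran, {\em The linearity of proper holomorphic maps between balls in the low codimension case}, J. Differential Geom. {\bf 24} (1986), 15--17.

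\bibitem[Fe70]{Fe70} D. Ferus, {\em Totally geodesic foliations}, Math. Ann. {\bf 188} (1970), 313--316.

\bibitem[F89]{F89} F. Forstneri\v c, {\em Extending proper holomorphic mappings of positive codimension}, Invent. Math. {\bf 95} (1989), 31--61.

\bibitem[G25]{G25} Y. Gao, {\em Rigidity of holomorphic maps between Shilov boundaries of type-I bounded symmetric domains}, arXiv:2508.05980.

\bibitem[G26a]{G26a} Y. Gao, {\em Gap phenomenon of holomorphic maps between Shilov boundaries of type-I bounded symmetric domains}, arXiv:2608.01259.

\bibitem[G26b]{G26b} Y. Gao, {\em Local boundary gap phenomena for classical bounded symmetric domains}, arXiv:2612.27971.

\bibitem[GKVW15]{GKVW15} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, H. J. Woerdeman, {\em Rational inner functions on a square-matrix polyball}, arXiv:1505.05437.

\bibitem[H99]{H99} X. Huang, {\em On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions}, J. Differential Geom. {\bf 51} (1999), 13--33.

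\bibitem[HJ01]{HJ01} X. Huang, S. Ji, {\em Mapping $\mathbb B^n$ into $\mathbb B^{2n-1}$}, Invent. Math. {\bf 145} (2001), 219--250.

\bibitem[HJY14]{HJY14} X. Huang, S. Ji, W. Yin, {\em On the third gap for proper holomorphic maps between balls}, Math. Ann. {\bf 358} (2014), 115--142.

\bibitem[KaZ03]{KaZ03} W. Kaup, D. Zaitsev, {\em On the CR-structure of compact group orbits associated with bounded symmetric domains}, Invent. Math. {\bf 153} (2003), 45--104.

\bibitem[K23]{K23} S.-Y. Kim, {\em Rationality of proper holomorphic maps between bounded symmetric domains of the first kind}, arXiv:2305.01875.

\bibitem[KMS23]{KMS23} S.-Y. Kim, N. Mok, A. Seo, {\em Proper holomorphic maps between bounded symmetric domains with small rank differences}, arXiv:2307.03390.

\bibitem[KZ13]{KZ13} S.-Y. Kim, D. Zaitsev, {\em Rigidity of CR maps between Shilov boundaries of bounded symmetric domains}, Invent. Math. {\bf 193} (2013), 409--437.

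\bibitem[KZ15]{KZ15} S.-Y. Kim, D. Zaitsev, {\em Rigidity of proper holomorphic maps between bounded symmetric domains}, Math. Ann. {\bf 362} (2015), 639--677.

\bibitem[MMZ03]{MMZ03} F. Meylan, N. Mir, D. Zaitsev, {\em Holomorphic extension of smooth CR-mappings between real-analytic and real-algebraic CR-manifolds}, Asian J. Math. {\bf 7} (2003); arXiv:math/0201267.

\bibitem[N21]{N21} Yu. A. Neretin, {\em Inner functions of matrix argument and conjugacy classes in unitary groups}, arXiv:2109.09168.

\bibitem[T93]{T93} I-H. Tsai, {\em Rigidity of proper holomorphic maps between symmetric domains}, J. Differential Geom. {\bf 37} (1993), 123--160.

\bibitem[WYZ26]{WYZ26} Z. Wang, C. Yue, X. Zhou, {\em A proof of Ebenfelt's weak SOS conjecture}, arXiv:2609.27665.

\bibitem[W79]{W79} S. M. Webster, {\em On mapping an $n$-ball into an $(n+1)$-ball in complex space}, Pacific J. Math. {\bf 81} (1979), 267--272.

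\end{thebibliography}

\end{document}
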